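\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cond}[thm]{Condition}
\theoremstyle{remark}
\newtheorem{obs}[thm]{Observation}
\newenvironment{subproof}{\begin{proof}\renewcommand{\qedsymbol}{$\bullet$}}{\end{proof}}

\newcommand{\M}{\mathcal{M}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\spn}{\mathsf{span}}
\newcommand{\out}{\mathsf{out}}
\newcommand{\inn}{\mathsf{in}}
\newcommand{\head}{\mathsf{head}}

\title{A short proof of the countable Menger theorem\\ with finitary matroid constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jo\'o \cite{joo} extended Aharoni's countable Menger theorem to digraphs in which the edges used to enter a vertex must be independent in a given finitary matroid. We give a short, self-contained proof of this extension. It consists of three lemmas and needs only Zorn's lemma and the basic exchange properties of matroids. Our waves keep the trails that get stuck, so their limits are plain unions, and single exchanges take the place of the augmenting walks of Lawler and Martel.
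\end{abstract}

\section{Notation}

We write $H+h$ for $H\cup\{h\}$ and $H-h$ for $H\setminus\{h\}$. A digraph $D=(V,A)$ may have parallel edges. Loops lie on no path, so we assume that there are none. The expression $f=uv$ says that the edge $f$ has tail $u$ and head $v$. The sets of edges entering and leaving $X\subseteq V$ are $\inn(X)$ and $\out(X)$.

A \emph{trail} is a directed walk that repeats no edge. It has a first vertex, and it may be edgeless, finite or one-way infinite. A finite trail is \emph{closed} if it ends where it starts, and it is a \emph{path} if it repeats no vertex. For a family $\W$ of trails, $A(\W)$ is the set of all their edges.

A matroid is \emph{finitary} if its circuits are finite. In that case the union of a chain of independent sets is independent. A set $J$ \emph{spans} its own elements and every $f$ for which some circuit $C\ni f$ satisfies $C-f\subseteq J$. This defines a closure operator $\spn$. We use two standard exchange properties of an independent set $I$.
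\begin{itemize}
\item If $f\in\spn(I)\setminus I$, then $I+f$ contains a unique circuit $C(f,I)$. For each $g\in C(f,I)$, the set $I+f-g$ is independent and has the same span as $I$.
\item If $f\in\spn(I+e)\setminus\spn(I)$, then $e\in\spn(I+f)$.
\end{itemize}

\section{Introduction}

By Menger's theorem, a finite digraph has a system of edge-disjoint $s\to t$ paths from which one can select one edge per path so that the selected edges meet every $s\to t$ path. Erd\H{o}s conjectured that the theorem in this form needs no finiteness assumption. Aharoni \cite{aharoni} proved this for countable digraphs (see also \cite[Section 8.4]{diestel}), and Aharoni and Berger \cite{ab} proved it in general. Jo\'o added matroid constraints to the countable case.

\begin{thm}[Jo\'o \cite{joo}]\label{thm:cover}
Let $s$ and $t$ be distinct vertices of a countable digraph $D=(V,A)$. For each $v\in V$ let $\M_v$ be a finitary matroid on the edges with head $v$, and put $\M=\bigoplus_{v\in V}\M_v$. Then there are a system $\PP$ of edge-disjoint $s\to t$ paths and a set $C$, formed by selecting one edge from each path of $\PP$, such that $A(\PP)$ is independent in $\M$ and $\spn(C)$ meets every $s\to t$ path of $D$.
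\end{thm}

As in \cite{joo}, we obtain $C$ from a \emph{$t$--$s$ cut}, that is, a set $X\subseteq V-s$ containing $t$. We ask that $\PP$ and $X$ satisfy the following complementarity conditions.

\begin{cond}\label{cond}
\leavevmode
\begin{enumerate}
\item No edge of $\PP$ leaves $X$.
\item The edges of $\PP$ that enter $X$ span $\inn(X)$.
\end{enumerate}
\end{cond}

Under these conditions each path of $\PP$ enters $X$ exactly once. Since every $s\to t$ path enters $X$, the set $C=A(\PP)\cap\inn(X)$ is then as Theorem~\ref{thm:cover} requires.

The only earlier proof we know of is the one in \cite{joo}. We keep its plan, which goes back to Aharoni: take a maximal wave, show that one further edge can be spared, and grow a tree in order to bring one path at a time to $t$. Lemmas~\ref{lem:max}, \ref{lem:edge} and~\ref{lem:link} below correspond to Corollary~9 and Lemmas~13 and~15 of \cite{joo} (we follow the numbering of the arXiv version). Each of the three steps becomes simpler.
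\begin{itemize}
\item A wave never discards a trail, even one that is stuck or infinite. Limits and concatenations of waves are therefore just unions. The construction of suprema and the merging of waves \cite[Lemma 8, Proposition 11]{joo} are not needed.
\item We perform exchanges one at a time, passing from one independent set to another. This replaces the augmenting walks of Lawler and Martel \cite{lm}, together with the analysis of their repeated visits to a vertex \cite[Lemma 10]{joo} and the auxiliary network in which they are applied.
\item If the tree misses $t$, we add its vertices to the source side of the wave and have a contradiction at once. This removes \cite[Propositions 14, 16 and 17]{joo} and the second maximization after the limit step.
\end{itemize}
Infinite paths in waves, the ordering by forward extension and the word ``loose'' appear in \cite{ab}. Using single exchanges in place of augmenting paths is familiar from push--relabel algorithms for finite matroids; see Frank and Mikl\'os \cite{fm}. The proof below uses no result of these papers.

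\section{Main result}

\begin{thm}\label{thm:main}
Let $D$, $s$, $t$ and $\M$ be as in Theorem~\ref{thm:cover}. Then some $t$--$s$ cut $X$ and some system $\PP$ of edge-disjoint $s\to t$ paths with $A(\PP)$ independent satisfy Condition~\ref{cond}.
\end{thm}

\begin{proof}
All edges of a circuit of $\M$ have the same head, and an edge that leaves a union of vertex sets leaves one of them. This gives the following.

\begin{obs}\label{obs}
Let $J\subseteq A$.
\begin{enumerate}[label=(\roman*)]
\item For $S\subseteq V$, adding edges with head in $S$ to $J$, or deleting such edges from $J$, does not change $\spn(J)\cap\out(S)$.
\item If $J$ spans $\out(S_j)$ for each member $S_j$ of a family of vertex sets, then $J$ spans $\out(\bigcup_j S_j)$.
\end{enumerate}
\end{obs}

A \textbf{position} $N=(F,(u_i)_{i\in K})$ consists of an independent set $F$ of \emph{used} edges and a set $K$ of \emph{tokens}, where token $i$ stands at the vertex $u_i$. Several tokens may share a vertex. A \textbf{wave} of $N$ is a pair $(\W,S)$, where $S\subseteq V-t$ and $\W=(W_i)_{i\in K}$ is a family of edge-disjoint trails in $D-F$, such that
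\begin{enumerate}[label=(W\arabic*)]
\item $W_i$ starts at $u_i$, and every edge of $\W$ has its tail in $S$;
\item $F\cup A(\W)$ is independent and spans $\out(S)$.
\end{enumerate}
Every position has a wave: take edgeless trails and $S=\varnothing$. We call $N$ \textbf{loose} if it has no wave $(\W,S)$ with $u_i\in S$ for some $i\in K$.

A wave \emph{loses} token $i$ if all vertices of $W_i$ lie in $S$. Otherwise $i$ \emph{survives}, and by (W1) the trail $W_i$ is finite and its last vertex is its only vertex outside $S$. The \textbf{outcome} of the wave is the position with used set $F\cup A(\W)$ whose tokens are the survivors, each standing at the last vertex of its trail.

We order the waves of $N$ by letting $(\W,S)\le(\W',S')$ if $S\subseteq S'$ and each $W_i$ is an initial segment of $W_i'$.

\begin{lem}\label{lem:max}
Every wave lies below a maximal wave, and the outcome of a maximal wave is loose.
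\end{lem}

\begin{subproof}
Given a nonempty chain of waves, take the union of the sets $S$ and, for each token, the union of its trails. Since $\M$ is finitary, Observation~\ref{obs}(ii) shows that the result is a wave. Thus Zorn's lemma applies.

Let $(\W,S)$ be maximal and let $(\W',S')$ be a wave of its outcome. Continue the trail of each survivor by its trail in $\W'$. By Observation~\ref{obs}(ii), the resulting trails and $S\cup S'$ form a wave above $(\W,S)$. Hence $S'\subseteq S$, whereas all tokens of the outcome stand outside $S$.
\end{subproof}

\begin{lem}\label{lem:edge}
If $(F,(u_i)_{i\in K})$ is loose and $e\in A\setminus\spn(F)$, then no wave of $(F+e,(u_i)_{i\in K})$ loses a token.
\end{lem}

\begin{subproof}
By deleting $F$ from $D$ and contracting it in $\M$, we may assume that $F=\varnothing$. Let $N=(\varnothing,(u_i)_{i\in K})$, and suppose that a wave $(\W,S)$ of $(\{e\},(u_i)_{i\in K})$ loses token $a$. Then $u_a\in S$, and by Observation~\ref{obs}(i) we may assume that $W_a$ is edgeless. Put $I_0=A(\W)$, so that $I_0+e$ spans $\out(S)$.

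Consider pairs $(I,u)$ of an independent set and a vertex. From $(I,u)$ we may \emph{move} to
\begin{enumerate}[label=(\alph*)]
\item $(I+f,\,v)$, if $f=uv\notin\spn(I)$;
\item $(I-g,\,w)$, if $g=wu\in I$;
\item $(I+f-g,\,w)$, if $f=uv\in\spn(I)\setminus I$ and $g=wv\in C(f,I)-f$.
\end{enumerate}
A \emph{state} is a pair that can be reached from $(I_0,u_a)$ by finitely many moves.

\medskip\noindent\emph{Step 1. In every state $(I,u)$, the set $I$ splits into some closed trails and a family of trails starting at the vertices $u_i$, one for each $i\in K$, of which one is finite and ends at $u$.}

This holds for $(I_0,u_a)$. Assume it for $(I,u)$, and let $P$ be the trail ending at $u$. If an edge $f=uv$ is added, append it to $P$. If an edge $g=wu$ is deleted, we obtain a trail ending at $w$ as follows. If $P=P_1gP_2$, keep $P_1$ and split off the closed trail $P_2$. If $g$ lies on another trail $Q=Q_1gQ_2$ of the family, replace $P$ and $Q$ by $PQ_2$ and $Q_1$. If $g$ lies on one of the closed trails, append the rest of that trail to $P$. This settles (a) and (b), and (c) is such an addition followed by such a deletion.

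\medskip\noindent\emph{Step 2. Some state has the vertex $t$.}

Let $R$ be the set of vertices that occur in states, and suppose that $t\notin R$. A move that deletes an edge goes to the tail of that edge. So an edge of $I_0\cap\inn(R)$ would be present in every state, and yet (b) could delete it in a state at its head. Hence no edge of $I_0$ enters $R$, and the edges of $I_0$ with tail in $R$ form initial segments of the trails $W_i$.

Let $(I,u)$ be a state and let $f=uv\in\out(R)\setminus I$. As $v\notin R$, move (a) is not available for $f$, so $f\in\spn(I)$. By (c), every edge of $C(f,I)$ has its tail in $R$. Therefore
\begin{equation}\label{eq:circuit}
C(f,I)\subseteq (I\cap\out(R))+f.
\end{equation}
It follows that each edge of $\out(R)$ is spanned by $I\cap\out(R)$ in some state, namely in any state at its tail. But $\spn(I\cap\out(R))$ is the same in all states. Indeed, only a move (c) with $f\in\out(R)$ changes $I\cap\out(R)$, and by \eqref{eq:circuit} this exchange preserves its span. Thus $I_0\cap\out(R)$ spans $\out(R)$, and the initial segments above form with $R$ a wave of $N$. Since $u_a\in R$, this contradicts the looseness of $N$.

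\medskip\noindent\emph{Step 3. The first move out of $S$ gives a contradiction.}

Follow a sequence of moves from $u_a\in S$ to $t\notin S$, and let $(I,u)$ be the state just before the first move to a vertex outside $S$. The edges of $I_0$, and all edges added so far, have their tails in $S$. So this move is of type (a), and it adds an edge $f\in\out(S)\setminus\spn(I)$. The earlier moves preserve the property that $I+e$ spans $\out(S)$: those of types (a) and (b) by Observation~\ref{obs}(i), and those of type (c) because they do not change $\spn(I)$. Hence $f\in\spn(I+e)\setminus\spn(I)$. This gives $e\in\spn(I+f)$, so $I+f$ spans $\out(S)$.

Split $I+f$ as in Step 1. All its edges have their tails in $S$, so the edges of the closed trails also have their heads in $S$. By Observation~\ref{obs}(i) we may discard them. The remaining trails form with $S$ a wave of $N$, and $u_a\in S$. This again contradicts looseness.
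\end{subproof}

\begin{lem}\label{lem:link}
Let $N=(F,(u_i)_{i\in K})$ be loose and let $a\in K$. Then there is a loose position $(F',(u_i')_{i\in K-a})$ with $F\subseteq F'$ such that $F'\setminus F$ contains edge-disjoint finite trails, one from $u_a$ to $t$ and one from $u_i$ to $u_i'$ for each $i\in K-a$.
\end{lem}

\begin{subproof}
Enumerate $A$ in order type at most $\omega$. We construct vertex sets $U_n$ and loose positions $N_n$ with token set $K-a$ and used set $F_n$. Let $U_0=\{u_a\}$, and let $N_0$ be $N$ without token $a$. It is loose, because its waves become waves of $N$ when $a$ is given an edgeless trail.

Stop if $t\in U_n$ or $F_n$ spans $\out(U_n)$. Otherwise let $e_n$ be the first edge of $\out(U_n)\setminus\spn(F_n)$ and put $U_{n+1}=U_n+\head(e_n)$. Add $e_n$ to the used set of $N_n$, take a maximal wave $(\W_n,S_n)$ of the resulting position, and let $N_{n+1}$ be its outcome. By Lemmas~\ref{lem:max} and~\ref{lem:edge}, $N_{n+1}$ is loose and still has all tokens of $K-a$.

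Whether or not the construction stops, let $U=\bigcup_n U_n$ and $F'=\bigcup_n F_n$, and let $T$ be the set of all the edges $e_n$. For $i\in K-a$, let $W_i$ be the concatenation of the trails of token $i$ in $\W_0,\W_1,\dots$, and let $W_a$ be the edgeless trail at $u_a$. The set $F'$ is independent, and it is the disjoint union of $F$, $T$ and the edge sets of the trails $W_i$. Every vertex of $U$ is reachable from $u_a$ in $T$. So if $t\in U$, then the construction has stopped and its last position is as required.

Suppose that $t\notin U$. Then $F'$ spans $\out(U)$. Indeed, an edge of $\out(U)\setminus\spn(F')$ would be a candidate for $e_n$ from some step on, so the construction would never stop and infinitely many edges would precede this edge in the enumeration. By Observation~\ref{obs}(ii), $F'$ therefore spans $\out(S)$, where
\[
S=U\cup\bigcup_n S_n\subseteq V-t.
\]
The edges of $T$ have their heads in $U\subseteq S$, so $F'\setminus T$ spans $\out(S)$ as well. Thus $((W_i)_{i\in K},S)$ is a wave of $N$ with $u_a\in S$, a contradiction.
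\end{subproof}

We can now prove the theorem. Let $B$ be a maximal independent subset of $\out(\{s\})$. Consider the position with no used edges and with one token at $s$ for each edge of $B$. The edges of $B$, viewed as trails, form with $\{s\}$ a wave of this position. Let $(\W,S)$ be a maximal wave above it. Then $X=V\setminus S$ is a $t$--$s$ cut. The set $C=A(\W)\cap\inn(X)$ consists of the last edges of the survivors' trails, and it spans $\inn(X)=\out(S)$ by (W1), (W2) and Observation~\ref{obs}(i).

The outcome of $(\W,S)$ is loose and has countably many tokens. Enumerate them in order type at most $\omega$ and apply Lemma~\ref{lem:link} to them in turn. Each token reaches $t$ after finitely many applications, so the survivors' trails extend to edge-disjoint finite trails from $s$ to $t$. Their edges lie in the union of an increasing sequence of used sets and hence form an independent set. This set contains $C$, so it contains no other edge of $\inn(X)$. Each of the trails therefore enters $X$ exactly once and, since it ends in $X$, never leaves it.

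Finally, replace each trail by an $s\to t$ path that uses only edges of that trail. The path has to enter $X$, so it keeps the trail's edge in $C$. These paths and $X$ satisfy Condition~\ref{cond}.
\end{proof}

\section{Open problems}

Jo\'o \cite{joo} asked whether countability or finitarity can be dropped, and whether the outgoing edges can be constrained as well. We do not settle these questions, but the proof shows where each hypothesis enters. Countability is needed only to enumerate the edges in Lemma~\ref{lem:link} and the tokens in the final recursion; Lemmas~\ref{lem:max} and~\ref{lem:edge} hold in digraphs of any size. Finitarity is needed only to keep unions of chains independent. With constraints on the outgoing edges too, the statement would include Nash-Williams' matroid intersection conjecture, whose countable case was proved by Jo\'o \cite{joomic}. It would be interesting to know whether single exchanges can shorten that proof as well.

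\end{document}
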